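\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{thm:main}, Restated}
\newtheorem*{diragain}{Corollary \ref{cor:directions}, Restated}
\newtheorem*{hypagain}{Theorem \ref{thm:hyperplanes}, Restated}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\pdim}{\dim_{\mathrm P}}
\newcommand{\bdim}{\overline{\dim}_{\mathrm B}\,}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A covering proof of the lineal extension theorem]{A covering proof of the lineal extension theorem for packing dimension}
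\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subseteq\R^2$, and let $F$ be the union of $E$ with all lines that meet it in a set of Hausdorff dimension $1$. Bushling and Fiedler used Kolmogorov complexity to show that $E$ and $F$ have the same packing dimension. We give an elementary proof, about a page long, that uses the pigeonhole principle and one explicit cover of a subset of a line. The argument also bounds the extension of $s$-dimensional subsets of lines. With small changes it recovers the planar generalized Kakeya inequality for packing dimension and Fiedler's extension theorem for hyperplanes.
\end{abstract}

\maketitle

\section{Introduction and main results}

Given a union $E\subseteq\R^n$ of line segments, its \textbf{lineal extension} $\mathbf L(E)$ is the union of all lines that contain a nondegenerate segment lying in $E$. Write $\hdim$ and $\pdim$ for Hausdorff and packing dimension. Keleti \cite{Keleti} conjectured that $\hdim\mathbf L(E)=\hdim E$ and proved this for $n=2$. He left open whether the same is true of packing dimension, even in the plane. Bushling and Fiedler \cite{BF} showed that it is true there, and the purpose of this note is to give a simpler proof of their theorem.

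\subsection{Line segment extension in \texorpdfstring{$\R^2$}{R2}}

Their result allows much sparser subsets of lines than segments.

\begin{defn}
For $E\subseteq\R^2$ and $s\in(0,1]$, the \textbf{$s$-Hausdorff extension} $L_s^{\mathrm H}(E)$ is the union of all lines $\ell$ with $\hdim(E\cap\ell)\ge s$.
\end{defn}

\begin{thm}[Bushling--Fiedler {\cite[Theorem 1.3]{BF}}]\label{thm:BF}
Suppose that $E\subseteq\R^2$ is a union of subsets of lines, each of Hausdorff dimension $1$. Then $\pdim L_1^{\mathrm H}(E)=\pdim E$. In particular, $\pdim\mathbf L(E)=\pdim E$ for every planar union $E$ of line segments.
\end{thm}

We prove the following inequality. No measurability is assumed here or anywhere below.

\begin{thm}\label{thm:main}
For every $E\subseteq\R^2$ and every $s\in(0,1]$,
\[
s\,\pdim L_s^{\mathrm H}(E)\le\pdim E .
\]
\end{thm}

Theorem \ref{thm:BF} follows by taking $s=1$. Indeed, its hypothesis gives $E\subseteq L_1^{\mathrm H}(E)$, and a union of segments satisfies $E\subseteq\mathbf L(E)\subseteq L_1^{\mathrm H}(E)$.

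The idea is as follows. Cover a piece of $E$ by $\delta$-squares, and take lines that cross some vertical line at heights spaced a large multiple of $\delta^s$ apart. On each of these lines, the squares shared with the other lines account for only a small part of the $s$-dimensional Hausdorff content. So each line needs about $\delta^{-s}$ squares of its own. This limits the number of lines, and hence the size of every vertical section of the extension.

Separating slopes instead of heights gives a second result, whose case $s=1$ is \cite[Corollary 1.4]{BF}.

\begin{cor}\label{cor:directions}
Let $E\subseteq\R^2$ and $s\in(0,1]$, and suppose that the set $D$ of directions of lines $\ell$ with $\hdim(E\cap\ell)\ge s$ is nonempty. Then $s(\pdim D+1)\le\pdim E$.
\end{cor}

\subsection{Hyperplane extension in \texorpdfstring{$\R^n$}{Rn}}

The proof works for hyperplanes as well.

\begin{thm}\label{thm:hyperplanes}
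Let $n\ge2$, $E\subseteq\R^n$ and $s\in(0,1]$. Let $F$ be the union of all hyperplanes $P$ with $\hdim(E\cap P)\ge n-2+s$. If $F\ne\varnothing$, then
\[
s\big(\pdim F-(n-2)\big)\le\pdim E-(n-2).
\]
\end{thm}

For $s=1$ this says that $\pdim(E\cup F)=\pdim E$, which is a theorem of Fiedler \cite[Theorem 5]{Fiedler}.

\section{Background on the extension problem}

\subsection{History and context}

Keleti's planar theorem rests on Marstrand's projection and slicing theorems. Falconer and Mattila \cite{FM} proved a version for positive-measure subsets of hyperplanes, and H\'era, Keleti and M\'ath\'e \cite{HKM} treated subsets of full Hausdorff dimension. Keleti and M\'ath\'e \cite{KM} deduced Keleti's conjecture from the Kakeya conjecture, so the work of Wang and Zahl \cite{WZ} settles it in $\R^3$. All of these extension results concern Hausdorff dimension.

For packing dimension, the only earlier proofs of Theorem \ref{thm:BF} that we know of are the original one and its adaptation to hyperplanes in \cite{Fiedler}. The original proof passes to Kolmogorov complexity through the point-to-set principle \cite{LL}. It then uses symmetry of information and three lemmas of Lutz and Stull \cite{LS}: an enumeration lemma, a bound for intersecting lines, and an oracle that lowers complexity. At each precision it chooses an intermediate precision and an oracle adapted to the complexity function of the line, so that an upper and a lower estimate match. The proof below needs none of this. Its only inputs are the basic properties of dimension listed in \S\ref{s:prelim}.

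\subsection{Sources of the argument}

The ingredients are classical. Bounding the overlap of two thin tubes in terms of their separation, and then summing over separations, is the core of C\'ordoba's $L^2$ argument \cite{Cordoba}. It is also closely related to Kaufman's proof of the projection theorem \cite{Kaufman}. The closest earlier work in method is \cite{HKM}, where an $L^2$ argument is applied to affine subspaces that meet a set in uniformly positive Hausdorff content. We use a familiar substitute for the $L^2$ step, which is to space the lines so widely that their overlaps can be discarded. Working with vertical sections of the union of the lines follows Keleti \cite{Keleti}. The passage from box to packing dimension is a standard countable decomposition, used for a related problem by Fraser \cite[\S4]{Fraser}.

What we add is the observation that these ideas give a direct comparison, at every scale, between the covering numbers of a set and of its extension. This is inequality \eqref{eq:covering} below.

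\section{Preliminaries on covers and dimension}\label{s:prelim}

Distances and diameters in $\R^n$ are taken in the maximum norm, which does not affect dimensions. A set is \textbf{$\rho$-separated} if its distinct points are at distance at least $\rho$. For bounded $X\subseteq\R^n$, let $N(X,\delta)$ be the least number of closed axis-parallel cubes of side $\delta$ that cover $X$. The \textbf{upper box dimension} and, for $\sigma>0$, the \textbf{Hausdorff content} are
\[
\bdim X=\limsup_{\delta\to0}\frac{\log N(X,\delta)}{\log(1/\delta)},
\qquad
\cH^\sigma_\infty(A)=\inf\Big\{\sum_i(\diam U_i)^\sigma: A\subseteq\bigcup_iU_i\Big\},
\]
where the covers are countable. The empty set has dimension $0$. We take as the definition of \textbf{packing dimension} the formula
\begin{equation}\label{eq:packing}
\pdim E=\inf\Big\{\sup_k\bdim X_k: E\subseteq\bigcup_{k=1}^\infty X_k,\ X_k\text{ bounded}\Big\},
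\end{equation}
which agrees with the definition by packing measures \cite{Tricot}.

We use three standard facts \cite[Chapters 4 and 5]{Mattila}. Hausdorff and packing dimension are countably stable. If $\hdim A>\sigma$, then $\cH^\sigma_\infty(A)>0$. Bi-Lipschitz maps preserve all three dimensions.

\section{Line segment extension in the plane}

\subsection{The bound for box dimension}

Fix $0<\sigma<1$, $c>0$ and a bounded set $X\subseteq\R^2$. For an affine map $f\colon[0,1]\to[0,1]$, let $\Gamma_f$ be its graph. Such a map is $1$-Lipschitz, so the part of $\Gamma_f$ above an interval $I$ has diameter $|I|$. Put
\[
\cF=\big\{f\colon[0,1]\to[0,1]\text{ affine}:\cH^\sigma_\infty(X\cap\Gamma_f)\ge c\big\},
\qquad
Y=Y(X,\sigma,c)=\bigcup_{f\in\cF}\Gamma_f .
\]
Given $0<\rho<1$, define $\delta>0$ by
\begin{equation}\label{eq:scales}
\delta^\sigma=\frac{c(1-\sigma)}{24}\,\rho .
\end{equation}
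We write $\|\cdot\|$ for the supremum norm on $[0,1]$.

\begin{lem}\label{lem:count}
If $f_1,\dots,f_M\in\cF$ satisfy $\|f_i-f_j\|\ge|i-j|\rho$ for all $i,j$, then $M\le\rho\,N(X,\delta)$.
\end{lem}

\begin{proof}
Cover $X$ by $N=N(X,\delta)$ squares of side $\delta$. Call one of them \emph{private to $i$} if it meets $\Gamma_{f_i}$ and no other $\Gamma_{f_j}$. By the pigeonhole principle, some index $i$ has at most $N/M$ private squares. Fix this $i$.

Suppose that $(x,f_i(x))\in X$ lies in none of these private squares. Then it shares a square with a point $(x',f_j(x'))$ for some $j\ne i$. Since $|f_i(x)-f_j(x')|\le\delta$ and $|f_j(x')-f_j(x)|\le\delta$, the point $x$ belongs to the interval
\[
I_j=\{u\in[0,1]:|f_i(u)-f_j(u)|\le2\delta\}.
\]
Thus $X\cap\Gamma_{f_i}$ is covered by the squares private to $i$ and the parts of $\Gamma_{f_i}$ above the $I_j$. This gives
\begin{equation}\label{eq:content}
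c\le\cH^\sigma_\infty(X\cap\Gamma_{f_i})\le\frac NM\,\delta^\sigma+\sum_{j\ne i}|I_j|^\sigma .
\end{equation}

If $|I_j|>0$, the slope of $f_i-f_j$ is at most $4\delta/|I_j|$ in absolute value, so
\[
|i-j|\rho\le\|f_i-f_j\|\le2\delta+\frac{4\delta}{|I_j|}\le\frac{6\delta}{|I_j|}.
\]
Also $(M-1)\rho\le\|f_M-f_1\|\le1$. Therefore
\begin{equation}\label{eq:sum}
\sum_{j\ne i}|I_j|^\sigma
\le2\sum_{k=1}^{M-1}\Big(\frac{6\delta}{k\rho}\Big)^{\sigma}
\le\frac{12\,\delta^\sigma}{\rho}\int_0^1u^{-\sigma}\,du
=\frac c2,
\end{equation}
by \eqref{eq:scales}. Now \eqref{eq:content} yields $M\le2N\delta^\sigma/c\le\rho N$.
\end{proof}

\begin{prop}\label{prop:box}
We have $\sigma\,\bdim Y\le\bdim X$.
\end{prop}

\begin{proof}
For each of the at most $2/\rho$ numbers $t\in\rho\Z\cap[0,1]$, choose a maximal $\rho$-separated subset $f_1(t)<\dots<f_M(t)$ of $\{f(t):f\in\cF\}$. Then $\|f_i-f_j\|\ge|i-j|\rho$, so $M\le\rho N(X,\delta)$ by Lemma \ref{lem:count}. In total we have chosen at most $2N(X,\delta)$ points $(t,f_i(t))$.

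Every point $(x,f(x))$ with $f\in\cF$ is within $\rho$ of $(t,f(t))$ for one of these $t$, and hence within $2\rho$ of a chosen point. Thus
\begin{equation}\label{eq:covering}
N(Y,4\rho)\le2N(X,\delta).
\end{equation}
By \eqref{eq:scales}, $\log\rho/\log\delta\to\sigma$ as $\rho\to0$, and the claim follows.
\end{proof}

\subsection{The bound for packing dimension}

It remains to split the extension into countably many pieces to which Proposition \ref{prop:box} applies.

\begin{mainagain}
For every $E\subseteq\R^2$ and every $s\in(0,1]$, we have $s\,\pdim L_s^{\mathrm H}(E)\le\pdim E$.
\end{mainagain}

\begin{proof}
Fix $0<\sigma<s$ and $\tau>\pdim E$. By \eqref{eq:packing}, $E$ is covered by bounded sets $X_1,X_2,\dots$ with $\bdim X_k\le\tau$. Let $\phi_m$ be the map that takes $R_m=[-m,m]\times[-m^2,m^2]$ onto $[0,1]^2$ by translating and rescaling each coordinate. By Proposition \ref{prop:box}, each of the sets
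\[
Y_{k,m,j}=\phi_m^{-1}\big(Y(\phi_m(X_k),\sigma,1/j)\big),\qquad k,m,j=1,2,\dots,
\]
has upper box dimension at most $\tau/\sigma$.

Let $\ell=\{y=ax+b\}$ satisfy $\hdim(E\cap\ell)\ge s$, and choose $k$ with $\hdim(X_k\cap\ell)>\sigma$. For all large $m$ we have $X_k\subseteq R_m$ and $|a|m+|b|\le m^2$. Then $\phi_m(\ell\cap R_m)$ is the graph of an affine map $[0,1]\to[0,1]$. This graph meets $\phi_m(X_k)$ in a set of Hausdorff dimension greater than $\sigma$, whose $\cH^\sigma_\infty$-content is therefore at least $1/j$ for some $j$. Hence $\ell\cap R_m\subseteq Y_{k,m,j}$.

So the sets $Y_{k,m,j}$ cover all the nonvertical lines in the definition of $L_s^{\mathrm H}(E)$. Exchanging the coordinates deals with the vertical ones. By \eqref{eq:packing}, $\pdim L_s^{\mathrm H}(E)\le\tau/\sigma$. Let $\sigma\uparrow s$ and $\tau\downarrow\pdim E$.
\end{proof}

This completes the proof of Theorem \ref{thm:BF}. The remainder of the paper reuses the argument.

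\begin{diragain}
If the set $D$ of directions of lines $\ell$ with $\hdim(E\cap\ell)\ge s$ is nonempty, then $s(\pdim D+1)\le\pdim E$.
\end{diragain}

\begin{proof}
In the setting of Lemma \ref{lem:count}, let $S=S(X,\sigma,c)$ be the set of slopes of the maps in $\cF$. The slopes of $f$ and $g$ differ by at most $2\|f-g\|$. The lemma therefore shows that a $2\rho$-separated subset of $S$ has at most $\rho N(X,\delta)$ elements. Hence $N(S,4\rho)\le\rho N(X,\delta)$, and if $S\ne\varnothing$, then
\[
\bdim S\le\frac{\bdim X}{\sigma}-1 .
\]

Exchange the coordinates if necessary so that $D$ contains a nonvertical direction. Removing the vertical direction then leaves $\pdim D$ unchanged. The map $\phi_m$ divides slopes by $m$, so the preceding proof shows that the slopes of the remaining directions are covered by the sets $mS(\phi_m(X_k),\sigma,1/j)$. Slope is a locally bi-Lipschitz coordinate on nonvertical directions. Thus $\pdim D\le\tau/\sigma-1$, and we let $\sigma\uparrow s$ and $\tau\downarrow\pdim E$.
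\end{proof}

\section{Extension in higher dimensions}

For hyperplanes, the intervals $I_j$ become slabs.

\begin{hypagain}
Let $F\ne\varnothing$ be the union of all hyperplanes $P\subset\R^n$ with $\hdim(E\cap P)\ge n-2+s$. Then $s\big(\pdim F-(n-2)\big)\le\pdim E-(n-2)$.
\end{hypagain}

\begin{proof}
Put $d=n-1$, fix $0<\sigma<s$, and let $\alpha=d-1+\sigma$. Given a bounded set $X\subseteq\R^n$ and $c>0$, let $\cF$ consist of the affine maps $f\colon[0,1]^d\to[0,1]$ with $\cH^\alpha_\infty(X\cap\Gamma_f)\ge c$, and let $Y$ be the union of their graphs. For an affine function $g$, both its oscillation on $[0,1]^d$ and its Lipschitz constant equal $\sum_p|\partial_pg|$. In particular, the maps in $\cF$ are $1$-Lipschitz.

\smallskip\noindent\textbf{Counting hyperplanes:}
Let $0<4\delta\le\rho<1$, and suppose that $f_1,\dots,f_M\in\cF$ satisfy $\|f_i-f_j\|\ge|i-j|\rho$ in the supremum norm on $[0,1]^d$. Choose $i$ and define $I_j\subseteq[0,1]^d$ as in Lemma \ref{lem:count}. If $I_j\ne\varnothing$, the oscillation of $f_i-f_j$ is at least $|i-j|\rho-2\delta\ge|i-j|\rho/2$. So $I_j$ lies in a slab of width at most $8dw_j$, where $w_j=\delta/(|i-j|\rho)\le1$. It is then covered by $O_d(w_j^{1-d})$ cubes of side $w_j$, and the part of $\Gamma_{f_i}$ above it has $\cH^\alpha_\infty$-content $O_d(w_j^\sigma)$. As in \eqref{eq:content} and \eqref{eq:sum},
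\[
c\le\frac{N(X,\delta)}M\,\delta^\alpha+\frac{C\delta^\sigma}\rho,
\qquad C=C(d,\sigma)\ge1 .
\]
Define $\delta$ by $\delta^\sigma=c\rho/(2C)$. Since $\sigma<1$, we have $4\delta\le\rho$ for all small $\rho$, and we obtain $M\le\rho\,\delta^{d-1}N(X,\delta)$.

\smallskip\noindent\textbf{Covering the extension:}
Repeat the proof of Proposition \ref{prop:box} with the at most $(2/\rho)^d$ points $t\in\rho\Z^d\cap[0,1]^d$. This gives $N(Y,4\rho)\le2^d(\delta/\rho)^{d-1}N(X,\delta)$. If $Y\ne\varnothing$, it follows that
\[
\sigma\big(\bdim Y-(d-1)\big)\le\bdim X-(d-1).
\]
Every hyperplane is the graph of an affine function over one of the $n$ coordinate hyperplanes. For each of these $n$ choices, decompose as in the proof of Theorem \ref{thm:main}, with $R_m=[-m,m]^d\times[-m^2,m^2]$ and with $\alpha$ as the exponent of the content. For every $\tau>\pdim E$ we get
\[
\sigma\big(\pdim F-(d-1)\big)\le\tau-(d-1).
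\]
Letting $\sigma\uparrow s$ and $\tau\downarrow\pdim E$ finishes the proof.
\end{proof}

\end{document}
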